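\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\te}{{\theta}}
\newcommand{\vt}{{\vartheta}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\del}{{\delta}}
\newcommand{\Del}{{\Delta}}
\newcommand{\Gam}{{\Gamma}}
\newcommand{\Sig}{{\Sigma}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\ka}{{\kappa}}
\newcommand{\la}{{\lambda}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbR}{{\mathbb R}}
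\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Nonconventional random walks]{Nonconventional Random Walks:
Recurrence, Gamma Laws and Anomalous Return Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F05 Secondary: 60F15, 60G50, 60J05, 60J55}
\keywords{local limit theorem, recurrence, occupation time, Markov chain,
nonconventional setup.}

\begin{abstract}\noindent
The number of returns of a planar random walk up to time $N$, divided by
$\ln N$, is asymptotically exponential, and the probability of no return is of
order $1/\ln N$. We study returns of nonconventional sums
$S_N=\sum_{n=1}^NF(\xi_n,\xi_{2n},...,\xi_{\ell n})$, where $\{\xi_n\}$ is a
mixing Markov chain and $F$ is a centered, square integrable and aperiodic
function with values in $\bbZ^d$ or $\bbR^d$. We show that $S_N$ is recurrent
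exactly when $d\leq2$, but that both planar laws change. The exponential law
becomes a Gamma law with an explicit shape parameter $\ka$, and in the lattice
case the probability of no return is $(\ln N)^{-\ka+o(1)}$. The exponent $\ka$
can be arbitrarily small or large. We also obtain the almost sure local limit
theorem for these sums. The main tool is a conditional local limit theorem for
several times, valid under a necessary and sufficient aperiodicity condition.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

By P\'olya's theorem the simple random walk on $\bbZ^d$ is recurrent when
$d\leq2$ and transient when $d\geq3$. In the borderline planar case the number
of returns up to time $N$, divided by $\ln N$, has an exponential limit law
\cite{ET}, and the probability of no return is of order $1/\ln N$ \cite{DE}.
These facts do not depend on the details of the walk, and the exponential law
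holds also for the planar Brownian motion \cite{KR} and for a large class of
Markov processes \cite{DK}. The classical proofs combine a local limit theorem
with the renewal of the walk at each return.

In this paper we ask the same questions about the sums
\begin{equation}\label{1.1}
S_N=\sum_{n=1}^NX_n,\qquad X_n=F(\xi_n,\xi_{2n},...,\xi_{\ell n}),
\end{equation}
where $\{\xi_n\}$ is a Markov chain and $F$ is vector valued. Such sums
originate in the theory of multiple recurrence and are called nonconventional
after \cite{Fu}. Their functional central limit theorem is due to Kifer and
Varadhan \cite{KV}. Hafouta and Kifer \cite{HK1} proved a local limit theorem
for scalar $F$, which was later extended to Markov chains arising from
expanding maps \cite{HK2} and Young towers \cite{Ha}. These local theorems
describe $S_N$ at a single time. Since the increments of $S_N$ are not
stationary and there is no renewal, this gives the mean number of returns but
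does not settle even recurrence. The almost sure local limit theorem (see
\cite{DKo}, \cite{GS}) was mentioned and left aside in \cite{HK1}.

We prove that P\'olya's dichotomy and the almost sure local limit theorem hold
for (\ref{1.1}), while the planar laws lose their universality. The sums have
two covariance matrices. One of them, $\Sig$, governs $S_N$, and the other,
$\Sig_*$, governs the increments $S_{n+h}-S_n$ with $1\ll h\ll n$. For $d=2$ the
number of returns has a Gamma limit law with the shape parameter
\begin{equation}\label{1.2}
\ka=\big(\det\Sig_*/\det\Sig\big)^{1/2},
\end{equation}
and the probability of no return decays as $(\ln N)^{-\ka+o(1)}$. For instance,
if $W_n$ is the simple random walk on $\bbZ$, then
\begin{equation}\label{1.3}
\frac{\pi\sqrt2}{\ln N}\,\#\{n\leq N:\,W_n=W_{2n}=0\}
\end{equation}
converges in distribution to the Gamma law with shape $\sqrt2$. This is a limit
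law for multiple recurrence in infinite measure, a subject studied in
\cite{AN}.

Gamma laws in a critical dimension are known for intersections of independent
walks \cite{LG}. For functionals of Gaussian processes, Song, Xu and Yu
\cite{SXY} found that a difference between the local and the global variance
changes the limiting moments, and the same mechanism is at work here. Our main
task is to make it operate at the level of single lattice sites. This requires
a local limit theorem for several times which survives conditioning on rare
events. We estimate characteristic functions by resampling short blocks of the
chain. Conditioning of this kind goes back to \cite{DT}, and measuring
aperiodicity by local changes of a path follows \cite{DS}. The comparison with
independent copies of the chain is taken from \cite{HK1}. An additional
difficulty is that the joint law of $S_n$ and $S_{n'}$ may degenerate when
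$n'/n$ is close to certain rational numbers.

The results are stated in Section \ref{sec2}. Sections \ref{sec3} and
\ref{sec4} contain the central limit theorem and the estimate of characteristic
functions. The local limit theorems and the recurrence dichotomy are proved in
Section \ref{sec5}, and the two planar laws in Sections \ref{sec6} and
\ref{sec7}.

\section{Preliminaries and main results}\label{sec2}

Let $\xi_0,\xi_1,...$ be a stationary Markov chain on a Polish space $\cX$, with
the marginal distribution $\mu$ and the $n$-step transition probabilities
$P(n,x,\cdot)$. As in \cite{HK1} we impose a two sided Doeblin condition, but
the number of steps in it is arbitrary.

\begin{assumption}\label{ass2.1}
There are $m_0\geq1$ and $\gamma>0$ such that
$\gamma\mu\leq P(m_0,x,\cdot)\leq\gamma^{-1}\mu$ for all $x\in\cX$.
\end{assumption}

This covers i.i.d. sequences and all finite irreducible aperiodic chains. Let
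$\bbG=\bbZ^d$ (the lattice case) or $\bbG=\bbR^d$ (the non-lattice case). We
write $\int g$ for the integral with respect to the counting or the Lebesgue
measure, respectively. Let $F:\cX^\ell\to\bbG$ be a Borel function with
\begin{equation}\label{2.1}
\int Fd\mu^\ell=0,\qquad\int|F|^2d\mu^\ell<\infty,\qquad
E|X_n|^2<\infty\ \mbox{ for }n<m_0 .
\end{equation}
Take independent copies $\xi^{(1)},...,\xi^{(\ell)}$ of the chain and set
\[
\Xi_n=(\xi^{(1)}_n,\xi^{(2)}_{2n},...,\xi^{(\ell)}_{\ell n}),\qquad
U_N=\sum_{n=1}^NF(\Xi_n).
\]

\begin{assumption}\label{ass2.2}
Whenever $\te\in\bbR^d$ and $x\mapsto e^{i\te\cdot x}$ is not constant on $\bbG$,
there is $n$ such that $e^{i\te\cdot U_n}$ is not almost surely (a.s.) equal to
a function of $(\Xi_0,\Xi_n)$.
\end{assumption}

For an i.i.d. sequence this is the classical condition
$|\int e^{i\te\cdot F}d\mu^\ell|<1$. In general it holds if the Fourier
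operators of the chain $\Xi_n$ at these $\te$ have spectral radius less than one
in the supremum norm. Unlike \cite{HK1}, we do not require that
$e^{i\te\cdot F}$ depend on its last variable. Assumptions \ref{ass2.1} and
\ref{ass2.2} and the conditions (\ref{2.1}) are in force throughout the paper.
We will see that the limits
\[
\Sig=\lim_{N\to\infty}N^{-1}ES_NS_N^{\top},\qquad
\Sig_*=\lim_{N\to\infty}N^{-1}EU_NU_N^{\top}
\]
exist and are positive definite. Let $\phi$ and $\phi_*$ be the centered
Gaussian densities with these covariances, so that $\ka=\phi(0)/\phi_*(0)$.

By a time interval we mean a set $J=(n,n+h]$ with integers $n,h\geq0$. We put
\[
S(J)=S_{n+h}-S_n,\qquad\hat J=\bigcup_{a=1}^\ell[an,a(n+h)].
\]
For $A\subset[0,\infty)$ let $\cF_A=\sigma\{\xi_m:m\in A\cap\bbZ\}$. Thus $S(J)$
is $\cF_{\hat J}$-measurable. With $\cS=\{a/b:1\leq a,b\leq\ell\}$ we define
\[
A^*=\bigcup_{s\in\cS}sA,\qquad w(J,A)=|\hat J\cap A^*|,
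\]
where $|\cdot|$ is the length. The number $w(J,A)$ measures the part of $S(J)$
that is affected by conditioning on $\cF_A$.

\begin{theorem}\label{thm2.3}
Fix $p$ and $q$. Let time intervals $J_j=(n_j,n_j+h_j]$, $j=1,...,p$, a union
$A$ of at most $q$ compact intervals and an event $B\in\cF_A$ vary along a
sequence in such a way that

(a) each $J_j$ is either long, $n_j/h_j\to0$, or short, $n_j/h_j\to\infty$;

(b) $|\ln(h_j/h_k)|\to\infty$ for $j\ne k$;

(c) $1+w(J_j,A)=o(h_jP(B))$ for each $j$.

\noindent Set $\phi_j=\phi$ if $J_j$ is long and $\phi_j=\phi_*$ if it is short.
Then for each continuous function $g$ on $\bbG^p$ with a compact support
\[
\prod_{j=1}^ph_j^{d/2}\,E\big(g(S(J_1)-z_1,...,S(J_p)-z_p)\,\big|\,B\big)
-\prod_{j=1}^p\phi_j\big(z_j/\sqrt{h_j}\big)\int g\longrightarrow0
\]
uniformly in $z_1,...,z_p\in\bbG$.
\end{theorem}

The case $d=p=1$, $J_1=(0,N]$, $A=\emptyset$ is the assertion of the local limit
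theorem in \cite{HK1}. Assumption \ref{ass2.2} is necessary for Theorem
\ref{thm2.3}, see Remark \ref{rem5.1}. Next we state the recurrence dichotomy
together with the almost sure local limit theorem.

\begin{theorem}\label{thm2.4}
(i) If $d\geq3$ then $|S_N|\to\infty$ a.s. If $d\leq2$ then a.s. $S_N$ visits
every nonempty open subset of $\bbG$ infinitely often.

(ii) Let $z_n\in\bbG$ satisfy $z_n/\sqrt n\to z$ and let $g$ be a continuous
function on $\bbG$ with a compact support. Then the averages
\[
\frac1{\ln N}\sum_{n=1}^N\frac{g(S_n-z_n)}{\sqrt n}\quad(d=1),\qquad
\frac1{\ln\ln N}\sum_{n=2}^N\frac{g(S_n-z_n)}{\ln n}\quad(d=2)
\]
converge a.s. to $\phi(z)\int g$.
\end{theorem}

Our main results concern $d=2$. Let $\{v_j\}$ be a Poisson point process on
$(0,\infty)$ with the intensity $\ka\,dv/v$ and let $\cE_j$ be exponential
variables with mean one, independent of each other and of $\{v_j\}$. Put
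\[
\Lambda(t)=\sum_{v_j\leq t}v_j\cE_j .
\]
Then $Ee^{z\Lambda(t)}=(1-zt)^{-\ka}$ for $z<1/t$. Hence $\Lambda(t)/t$ has the
Gamma law with shape $\ka$, whose density is $x^{\ka-1}e^{-x}/\Gamma(\ka)$.

\begin{theorem}\label{thm2.5}
Let $d=2$ and let $g$ be a real continuous function on $\bbG$ with a compact
support. Then the finite dimensional distributions of the process
\[
\frac1{\ln N}\sum_{n\leq N^t}g(S_n),\qquad t>0,
\]
converge as $N\to\infty$ to those of $\phi_*(0)\,\Lambda(t)\int g$.
\end{theorem}

\begin{theorem}\label{thm2.6}
Let $\bbG=\bbZ^2$ and $Q(n,N)=P\{S_m\ne0\mbox{ for }n\leq m\leq N\}$. There is
$n_*$ such that $Q(n,N)>0$ for $n\geq n_*$, and for each $v>1$,
\begin{equation}\label{2.2}
\lim_{N\to\infty}\frac{Q(n,N^v)}{Q(n,N)}=v^{-\ka}
\quad\mbox{uniformly in }n_*\leq n\leq N.
\end{equation}
In particular, for each fixed $n\geq n_*$ we have
$Q(n,N)=(\ln N)^{-\ka}L_n(\ln N)$ with a slowly varying function $L_n$, and
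$Q(N^t,N)\to t^\ka$ for $0<t<1$.
\end{theorem}

Applied to multiple returns of an ordinary random walk these theorems give the
following.

\begin{corollary}\label{cor2.7}
Let $W_n$ be a random walk on $\bbZ$ whose steps have mean zero and a finite
variance $\sigma^2$ and are not concentrated on a coset of a proper subgroup.
Let $1\leq a<b$ be integers and $\ka=\sqrt{b/(b-a)}$. Then
\[
\frac{2\pi\sigma^2\sqrt{ab}}{\ln N}\,\#\{n\leq N:\,W_{an}=W_{bn}=0\}
\]
converges in distribution to the Gamma law with shape $\ka$. For a large fixed
$n_*$ the probability that there is no such $n$ in $[n_*,N]$ is
$(\ln N)^{-\ka+o(1)}$.
\end{corollary}

Indeed, index the steps by $\bbZ$, let $\xi_n$ be the list of the last $b$ steps
up to time $n$, and take $\ell=m_0=b$. For the obvious choice of $F$ we have
$S_n=(W_{an},W_{bn})$, while $U_n$ is the same pair built from two independent
walks. Thus Assumption \ref{ass2.2} holds, $\det\Sig=\sigma^4a(b-a)$ and
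$\det\Sig_*=\sigma^4ab$. The claim about (\ref{1.3}) follows by applying the
corollary to $W_{2n}/2$.

\begin{remark}\label{rem2.8}
Let $\xi_n$ be i.i.d. centered aperiodic vectors in $\bbZ^2$ with a finite
variance. The walk with the steps $\xi_n+\xi_{2n}$ has $\ka=2/3$ and the walk
with the steps $\xi_n-\xi_{2n}$ has $\ka=2$. For the steps
$\xi_n+\cdots+\xi_{\ell n}$ we get
$\ka^{-1}=\ell^{-1}\sum_{a,b\leq\ell}\gcd(a,b)/\max(a,b)$, which is of order
$\ln\ell$. Together with Corollary \ref{cor2.7} this shows that $\ka$ takes
arbitrarily small and arbitrarily large values. We do not know whether $L_n$ has
a finite positive limit, and we do not treat the probability of no return for
$d=1$.
\end{remark}

Below $C$ and $c$ denote positive constants which may change from line to line.
They may depend on the chain, on $F$ and on fixed parameters such as $p$ and
$q$.

\section{Decoupling and the central limit theorem}\label{sec3}

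Under Assumption \ref{ass2.1} the chain is uniformly ergodic, and for
$n\geq m_0$ we have $P(n,x,dy)=p_n(x,y)\mu(dy)$ with $|\ln p_n|\leq Ce^{-cn}$.

\begin{lemma}\label{lem3.1}
There is a function $\psi(\tau)=Ce^{-c\tau}$ with the following property. Let
$A$ be a union of at most $q$ compact intervals and let $A'$ be a bounded set at
distance at least $\tau\geq m_0$ from $A$. Then the joint law of
$(\xi_m)_{m\in A}$ and $(\xi_m)_{m\in A'}$ has a density between
$e^{-q\psi(\tau)}$ and $e^{q\psi(\tau)}$ with respect to the product of their
laws.
\end{lemma}
\begin{proof}
The integers in $A\cup A'$ split into at most $2q+1$ consecutive groups which
belong alternately to $A$ and $A'$. By the Markov property the joint law has a
density with respect to the product of the laws of these groups, and it is a
product of at most $2q$ factors $p_n$ with $n\geq\tau$. The same is true for $A$
and for $A'$ separately.
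\end{proof}

In particular, if $h/n\to0$ then the law of $(X_{n+1},...,X_{n+h})$ has a
density $1+o(1)$ with respect to the law of $(F(\Xi_1),...,F(\Xi_h))$. The next
lemma is essentially contained in \cite{KV} and \cite{HK1}. We include a short
proof since our assumptions are slightly different.

\begin{lemma}\label{lem3.2}
For each finite set $I$ of positive integers
$E|\sum_{n\in I}X_n|^2\leq C\#I$. The limit $\Sig$ exists and $S_N/\sqrt N$
converges in distribution to $\mathcal N(0,\Sig)$.
\end{lemma}
\begin{proof}
We may assume that $F$ is scalar and discard the terms with $n<m_0$. Let
$\|F\|_2$ be the norm in $L^2(\mu^\ell)$. Write $F=F_1+\cdots+F_\ell$, where
$F_a$ depends on $x_1,...,x_a$ and has zero integral in $x_a$, and put
$X_{a,n}=F_a(\xi_n,...,\xi_{an})$. If $bm\geq an$ then $m\geq n/\ell$, and $bm$
exceeds the other times in $X_{a,n}X_{b,m}$ by at least $\min(m,bm-an)$.
Integrating out $\xi_{bm}$, or using the Cauchy--Schwarz inequality if this gap
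is less than $m_0$, we obtain
\begin{equation}\label{3.1}
|EX_{a,n}X_{b,m}|\leq C\|F\|_2^2\big(e^{-c|bm-an|}+e^{-c(n+m)}\big)
\end{equation}
with $C$ independent of $F$. This gives the first assertion and reduces the
others to bounded $F$.

If $bm-an=u$ is fixed and $n\to\infty$ then each difference $b'm-a'n$ is either
constant or tends to $\pm\infty$. Hence $EX_{a,n}X_{b,m}$ has a limit by Lemma
\ref{lem3.1}. The number of such pairs in $[1,N]^2$ divided by $N$ also has a
limit, and so $\Sig$ exists by (\ref{3.1}).

Finally, let $\tau=\ln^2N$ and join $n$ to $m$ if $|bm-an|<\tau$ for some
$a,b\leq\ell$. There are $O(N\tau^{k-1})$ connected $k$-tuples in $[1,N]^k$. For
a disconnected tuple the joint cumulant of $X_{n_1},...,X_{n_k}$ is
$O(\psi(\tau))$ by Lemma \ref{lem3.1}. Thus the $k$-th cumulant of $S_N$ is
$o(N^{k/2})$ for $k\geq3$. Since $ES_N=O(1)$, the lemma follows.
\end{proof}

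\begin{lemma}\label{lem3.3}
Under the conditions (a)--(c) of Theorem \ref{thm2.3} the conditional law of
$(S(J_j)/\sqrt{h_j})_{j\leq p}$ given $B$ converges to the law of independent
centered Gaussian vectors, with the covariance $\Sig$ for long and $\Sig_*$ for
short intervals.
\end{lemma}
\begin{proof}
For one long interval without conditioning this follows from Lemma
\ref{lem3.2}. For one short interval it follows from the remark after Lemma
\ref{lem3.1} and the central limit theorem for the stationary uniformly mixing
sequence $F(\Xi_n)$ (see \cite{IL}, Ch.~18), which also gives the existence of
$\Sig_*$.

Let $\tau\to\infty$ so slowly that $\tau=o(h_jP(B))$ for all $j$. Delete from
$S(J_j)$ each $X_m$ for which one of the times $m,2m,...,\ell m$ is within
$\tau$ of $A$. There are $O(w(J_j,A)+\tau)=o(h_jP(B))$ such terms. By Lemma
\ref{lem3.2} their sum has the second moment $o(h_j)$ both under $P$ and under
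$P(\cdot|B)$. By Lemma \ref{lem3.1} conditioning on $B$ changes the joint law of
the remaining sums by a factor $1+o(1)$. So the conditioning can be dropped.

Now apply the same deletion to the interval with the largest $h_j$, taking for
$A$ the union of the other sets $\hat J_k$, whose length is $o(h_j)$. We see
that $S(J_j)/\sqrt{h_j}$ is asymptotically independent of the other sums.
Induction on $p$ completes the proof.
\end{proof}

\section{Characteristic functions}\label{sec4}

Fix $K=[-T,T]^d$, where $T=\pi$ in the lattice case and $T\geq\pi$ is arbitrary
in the non-lattice case. We first describe the effect on the sums of changing
the chain on a short block far from the origin.

Let $\eta^s$, $s\in\cS$, be independent copies of the chain. They model its
pieces near the times $sx$ for a large $x$ divisible by $\ell!$. For an integer
$r\geq1$ and $b=1,...,\ell$ set
\[
V_b=\sum_{t:\,0<bt<r}F\big(\eta^{1/b}_t,\eta^{2/b}_{2t},...,
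\eta^{\ell/b}_{\ell t}\big).
\]
Let $\cH_r$ be generated by all $\eta^s_t$ except for
$\eta^1_1,...,\eta^1_{r-1}$. Replace this block by a copy of it which is
conditionally independent given $\cH_r$, and let $\tilde V_b$ be the new value
of $V_b$. Put $D_b=V_b-\tilde V_b$ and $D=(D_1,...,D_\ell)$. For
$\vt=(\vt_1,...,\vt_\ell)\in(\bbR^d)^\ell$ define
\[
\|\vt\|^2=E\,\frac{|e^{i\vt\cdot D}-1|^2}{1+|D|^2}.
\]
This function is even, and $\|\vt+\vt'\|\leq\|\vt\|+\|\vt'\|$ and
$\|\vt\|\leq\min(2,|\vt|)$. We write $\te e_b$ for the vector having
$\te\in\bbR^d$ in the $b$-th place and zeros elsewhere.

\begin{lemma}\label{lem4.1}
Let $\Phi_j:\bbR^k\to(\bbR^d)^\ell$ be finitely many linear maps and let
\[
\Gam=\{v:\|\Phi_jv\|=0\mbox{ for all }j\},\qquad
\Gam_0=\{v:\Phi_jv\cdot D=0\mbox{ a.s. for all }j\}.
\]
Then $\Gam$ is a closed group in which the subspace $\Gam_0$ is open, and on each
bounded set $\max_j\|\Phi_jv\|\geq c\dist(v,\Gam)$.
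\end{lemma}
\begin{proof}
By dominated convergence $\sum_j\|\Phi_jv\|^2$ equals a nonnegative quadratic
form with the kernel $\Gam_0$ up to $o(|v|^2)$ as $v\to0$. Hence
$\max_j\|\Phi_jv\|\geq c|v|$ for $v\perp\Gam_0$ with $|v|\leq\del$, if $\del$ is
small. This proves the first assertion. Both sides of the required inequality
are $\Gam$-invariant, so we may assume that $|v|=\dist(v,\Gam)$. Then
$v\perp\Gam_0$, which settles the case $|v|\leq\del$. The remaining case follows
by continuity and compactness.
\end{proof}

\begin{lemma}\label{lem4.2}
If $r$ is large enough then
\begin{equation}\label{4.1}
\max_b\|\te e_b\|\geq c|\te|\qquad\mbox{for all }\te\in K.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Gam^r$ be the closed group of those $\te$ for which $\|\te e_b\|=0$ for
all $b$. This means that each $e^{i\te\cdot V_b}$ is $\cH_r$-measurable up to a
null set. When $r$ increases, $\cH_r$ decreases and the terms added to $V_b$ do
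not involve the old block. Hence the groups $\Gam^r$ decrease.

Suppose that $\te\in\bigcap_r\Gam^r$. Taking $r=bn$ we see that
$e^{i\te\cdot U_n}$ is a.s. unchanged when $\xi^{(b)}$ is resampled strictly
between the times $0$ and $bn$. Do this for $b=1,...,\ell$ in turn. Each step
preserves the law, and at the end we get a copy of $U_n$ which is conditionally
independent of $U_n$ given $(\Xi_0,\Xi_n)$. So $e^{i\te\cdot U_n}$ is a function
of $(\Xi_0,\Xi_n)$ for each $n$. By Assumption \ref{ass2.2} the only such $\te$
in $K$ is $0$.

By compactness, $\Gam^r$ does not meet $\{\te\in K:|\te|\geq1\}$ for large $r$.
Since $\Gam^r$ is a group, it follows that $\Gam^r\cap K=\{0\}$. Now apply Lemma
\ref{lem4.1}.
\end{proof}

Fix such an $r$. Given time intervals $J_1,...,J_p$ and $\te_1,...,\te_p\in K$
we set
\[
\te(t)=\sum_j\te_j\bbI_{J_j}(t),\qquad
\Theta(x)=\big(\te(x),\te(x/2),...,\te(x/\ell)\big),\quad x>0.
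\]
Thus $\Theta(x)$ lists the coefficients of those terms of
$\sum_j\te_j\cdot S(J_j)$ which involve the chain near the time $x$. All our
local estimates come from the following inequality.

\begin{proposition}\label{prop4.3}
If $A$ is a union of at most $q$ compact intervals then a.s.
\[
\big|E\big(e^{i\sum_j\te_j\cdot S(J_j)}\,\big|\,\cF_A\big)\big|
\leq C\exp\Big(-c\int_{(0,\infty)\setminus A^*}\|\Theta(x)\|^2dx\Big),
\]
where $C$ and $c$ depend on $p$, $q$ and $K$ but not on the intervals.
\end{proposition}
\begin{proof}
Up to finitely many points, $(0,\infty)\setminus A^*$ is a union of a bounded
number of open intervals on which $\Theta$ is constant. It is therefore enough to
take one of them, say $(y-\Del,y)$ with $\Theta=\vt$ and $\|\vt\|>0$, and to
prove the bound $C\exp(-c\Del\|\vt\|^2)$. Let $I=(y-\Del/(4\ell^2),y)$. The ratio
of any two points of $I$ is less than $1+\ell^{-2}$.

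Let $\tau\geq m_0$ be an integer to be chosen and $L=\ell!(\tau+\ell r)$. Let
$x_1,...,x_k$ be the multiples of $L$ in $I$ which are at distance at least
$\ell L$ from its ends, so that $k\geq\Del/(4\ell^2L)-2\ell-1$. We call
$(x_j,x_j+r)$ the $j$-th block and $[sx_j,sx_j+\ell r]$, $s\in\cS$, its windows.
A quotient of two elements of $\cS$ which exceeds one is at least
$1+\ell^{-2}$. Hence the points $sx_j$ are distinct multiples of $\tau+\ell r$,
and the windows are at distance at least $\tau$ from each other. They are also at
distance at least $\tau$ from $A$, because $sI\cap A=\emptyset$.

Each $X_m$ involves at most one time from $I$. If $bm$ lies in the $j$-th block
then $m=x_j/b+t$ with $0<bt<r$, the coefficient of $X_m$ is $\vt_b$, and each
time $am=(a/b)x_j+at$ lies in a window of this block. Condition on the chain
outside the blocks. By the Markov property the blocks become independent, and so
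the left hand side of our inequality is at most
\begin{equation}\label{4.2}
E(\rho_1\cdots\rho_k\,|\,\cF_A).
\end{equation}
Here $\rho_j$ is obtained by substituting the chain on the windows of the $j$-th
block for the chains $\eta^s$ in
$\rho=|E(e^{i\sum_b\vt_b\cdot V_b}|\cH_r)|$.

We have
\[
2(1-\rho^2)=E\big(|e^{i\vt\cdot D}-1|^2\,\big|\,\cH_r\big)\geq
Z:=E\Big(\frac{|e^{i\vt\cdot D}-1|^2}{1+|D|^2}\,\Big|\,\cH_r\Big).
\]
Let $\Gam=\{v:\|v\|=0\}$. Then $|e^{i\vt\cdot D}-1|\leq\dist(\vt,\Gam)|D|$ a.s.,
and Lemma \ref{lem4.1} gives $Z\leq C\|\vt\|^2$. Since $EZ=\|\vt\|^2$, there is
$\be>0$, independent of $\vt$ and $\tau$, such that
$P\{Z\geq\|\vt\|^2/2\}\geq2\be$. On this event $\rho\leq e^{-\|\vt\|^2/8}$.

If the windows were independent, Hoeffding's inequality would show that
$\rho_j\leq e^{-\|\vt\|^2/8}$ for at least $\be k$ indices $j$, except on an
event of probability at most $e^{-2\be^2k}$. By Lemma \ref{lem3.1} the true
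conditional law of the windows given $\cF_A$ has a density at most
$e^{(q+\ell^2k)\psi(\tau)}$ with respect to the product law. Choose $\tau$ with
$\ell^2\psi(\tau)\leq\be^2$. Then (\ref{4.2}) is at most
$e^{-\be k\|\vt\|^2/8}+Ce^{-\be^2k}$. As $\|\vt\|\leq2$, this is the required
bound.
\end{proof}

\begin{lemma}\label{lem4.4}
Let $J$ be a time interval of length $h\geq1$, let $\te\in K$, and let $\Theta$
correspond to $\te\bbI_J$. Then $\hat J$ contains an interval of length $h/\ell$
on which $\|\Theta\|\geq c|\te|$.
\end{lemma}
\begin{proof}
Let $J=(n,N]$. The interval $(aN-h,aN)$ lies in $aJ$ and does not meet $bJ$ for
$b<a$. The points $bn$, $b>a$, cut it into at most $\ell$ pieces. On the longest
piece $\Theta$ equals a constant $\vt^{(a)}$, which is $\te e_a$ plus a sum of
some $\te e_b$ with $b>a$. Downward induction on $a$ and the triangle inequality
give $\max_b\|\te e_b\|\leq2^\ell\max_a\|\vt^{(a)}\|$. It remains to use
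(\ref{4.1}).
\end{proof}

Consequently, if $w(J,A)\leq h/(2\ell)$ then
$|E(e^{i\te\cdot S(J)}|\cF_A)|\leq Ce^{-ch|\te|^2}$ on $K$. Together with Lemma
\ref{lem3.3} this shows that $\Sig$ and $\Sig_*$ are positive definite. The
indicator of a ball in $\bbG$ is majorized by a function of the form
$\int_Kf(\te)e^{i\te\cdot x}d\te$ with a bounded $f$. Hence for each $R$,
uniformly in $z\in\bbR^d$,
\begin{equation}\label{4.3}
P\big(|S(J)-z|\leq R\,\big|\,\cF_A\big)\leq C(1+h)^{-d/2}
\qquad\mbox{if }w(J,A)\leq h/(2\ell).
\end{equation}

\section{Local limit theorems and recurrence}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm2.3}]
Let $\varphi(\te_1,...,\te_p)=E(e^{i\sum_j\te_j\cdot S(J_j)}|B)$. We claim that,
far enough along the sequence,
\begin{equation}\label{5.1}
|\varphi(\te_1,...,\te_p)|\leq C\exp\big(-c\max_jh_j|\te_j|^2\big)
\quad\mbox{on }K^p.
\end{equation}
Let the maximum be attained at $j$, and let $A'$ be the union of $A$ and the
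sets $\hat J_k$ with $h_k<h_j$. The corresponding sums $S(J_k)$ and the event $B$
are $\cF_{A'}$-measurable. Apply Proposition \ref{prop4.3} to $A'$ and to the
intervals with $h_k\geq h_j$. If $h_k>h_j$ then
$|\te_k|\leq(h_j/h_k)^{1/2}|\te_j|=o(|\te_j|)$. By Lemma \ref{lem4.4} and the
triangle inequality, $\|\Theta\|\geq c|\te_j|$ on a subinterval of $\hat J_j$ of
length $h_j/\ell$. Since $w(J_j,A')=o(h_j)$, we obtain (\ref{5.1}).

In the non-lattice case a real continuous $g$ with a compact support lies between
two integrable continuous functions which have compactly supported Fourier
transforms and arbitrarily close integrals (cf. \cite{Br}, Ch.~10). So in both
cases we may assume that
$g(x)=(2\pi)^{-pd}\int_{K^p}\hat g(\te)e^{i\te\cdot x}d\te$, where $\hat g$ is
continuous and $\hat g(0)=\int g$. The first term in the theorem is then
\[
(2\pi)^{-pd}\int(\bbI_{K^p}\hat g\varphi)\Big(\frac{t_1}{\sqrt{h_1}},...,
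\frac{t_p}{\sqrt{h_p}}\Big)e^{-i\sum_jt_j\cdot z_j/\sqrt{h_j}}\,dt .
\]
By Lemma \ref{lem3.3}, (\ref{5.1}) and dominated convergence, the first factor of
the integrand converges in $L^1$ to $\int g$ times the characteristic function of
$\phi_1\otimes\cdots\otimes\phi_p$. The inversion formula completes the proof.
\end{proof}

\begin{remark}\label{rem5.1}
Suppose that Assumption \ref{ass2.2} fails at $\te$. Let $J$ be a short interval
and let $A$ consist of the $2\ell$ endpoints of $\hat J$. Then
$e^{i\te\cdot S(J)}$ is a.s. $\cF_A$-measurable. Along a subsequence it lies in a
fixed closed quarter of the unit circle on an event $B\in\cF_A$ with
$P(B)\geq1/4$. Given $B$, the sum $S(J)$ avoids a fixed nonempty open subset of
$\bbG$, and so the conclusion of Theorem \ref{thm2.3} fails.
\end{remark}

We also need upper bounds for times which are not separated as in Theorem
\ref{thm2.3}. From now on $\ve=1/(4\ell^6)$ and $\la=1+\ve$. We call
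$C_k=[\la^k,\la^{k+1})\cap\bbZ$ the $k$-th cell and put
$\cG_k=\cF_{[0,\ell\la^{k+1}]}$, so that $S_n$ is $\cG_k$-measurable for
$n\in C_k$. Fix an integer $M$ with $\ell\la^{1-M}\leq\ve$. Then
$\cG_{k-M}\subset\cF_{[0,\ve\la^k]}$.

\begin{lemma}\label{lem5.2}
For each $R$, all $1\leq x\leq n_1\leq\cdots\leq n_p\leq\la x$ and all $z_j$,
\[
P\big(|S_{n_j}-z_j|\leq R\mbox{ for all }j\,\big|\,\cF_{[0,\ve x]}\big)\leq
Cx^{-d/2}\prod_{j=2}^p(1+n_j-n_{j-1})^{-d/2}.
\]
\end{lemma}
\begin{proof}
Put $n_0=0$, $J_j=(n_{j-1},n_j]$ and
$A_j=[0,\ve x]\cup\bigcup_a[an_j,an_p]$. On our event each $S(J_j)$ lies in a
given ball of radius $2R$, and the sums $S(J_k)$, $k>j$, are
$\cF_{A_j}$-measurable. We have
$w(J_1,A_1)\leq\ell^3|A_1|\leq2\ell^5\ve x\leq n_1/(2\ell)$. For $j\geq2$ we have
$w(J_j,A_j)=0$. Indeed, $\ell\ve x<x$, and if $bt=sat'$ with $s\in\cS$ and
$x\leq t\leq n_j\leq t'\leq\la x$, then $1\leq b/(sa)\leq\la$, which forces
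$b=sa$ and $t=t'=n_j$. Now apply (\ref{4.3}) to $J_j$ and $A_j$ for $j=1,...,p$
in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.4}]
For $d\geq3$ the assertion (i) follows from (\ref{4.3}) and the Borel--Cantelli
lemma. For $d\leq2$ it follows from (ii) with $z_n=0$ and countably many $g$. To
prove (ii) we may assume that $g\geq0$. For $k\geq M^2$ set
\[
Y_k=\sum_{n\in C_k}n^{d/2-1}g(S_n-z_n),\quad Y_k'=E(Y_k|\cG_{k-M}),\quad
Y_k''=E(Y_k|\cG_{k-[\sqrt k]}),
\]
and let $y=\phi(z)\ln\la\int g$. It suffices to show that a.s.
$m^{-1}\sum_{k\leq m}Y_k\to y$ if $d=1$ and
$(\ln m)^{-1}\sum_{k\leq m}Y_k/k\to y$ if $d=2$. Lemma \ref{lem5.2} gives
$Y_k'\leq C$ and $EY_k^2\leq Ck^{d-1}$.

Along each residue class modulo $M$ the variables $Y_k-Y'_k$ are martingale
differences. Hence $\sum(Y_k-Y_k')/k$ converges a.s. if $d=1$ and
$\sum(Y_k-Y_k')/(k\ln k)$ converges a.s. if $d=2$. By Kronecker's lemma it remains
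to prove that the arithmetic means of $Y_k'$ tend to $y$.

The variables $Y_k'-Y_k''$ are bounded, and each is orthogonal to those with
indices at most $k-\sqrt k$. The mean of the first $m$ of them thus has the second
moment $O(m^{-1/2})$. It tends to zero a.s. along the fourth powers, and so by
boundedness along all $m$.

Finally, fix $\del>0$ and let $B_k=\{Y_k''>y+\del\}$. If $P(B_k)\geq k^{-2}$ for
infinitely many $k$, then Theorem \ref{thm2.3} with $J_1=(0,n]$, $n\in C_k$,
gives $E(Y_k|B_k)\to y$ along these $k$. This contradicts the definition of $B_k$.
Hence $\sum P(B_k)<\infty$. The same applies to $\{Y_k''<y-\del\}$, and so
$Y_k''\to y$ a.s.
\end{proof}

\section{Number of returns}\label{sec6}

In this section $d=2$. We fix $R$ and write $\chi_n=\bbI_{\{|S_n|\leq R\}}$. The
bound of Lemma \ref{lem5.2} fails for general times. For example, if
$S_n=(W_n,W_{2n})$ then $S_n$ and $S_{2n}$ share a coordinate. The next lemma
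shows that no more than one dimension can be lost in this way.

\begin{lemma}\label{lem6.1}
Let $\la n\leq n'\leq\la^Mn$ and $\Del=\min_{1\leq a,b\leq\ell}|an-bn'|$. Then
\[
E(\chi_n\chi_{n'}|\cF_{[0,\ve n]})\leq Cn^{-3/2}(1+\Del)^{-1/2}.
\]
\end{lemma}
\begin{proof}
For $v=(\al,\be)\in K^2$ let $\Theta$ correspond to
$\al\bbI_{(0,n]}+\be\bbI_{(0,n']}$ and put
$I(v)=\int_{n/4}^\infty\|\Theta(x)\|^2dx$. By Proposition \ref{prop4.3} and the
majorization used for (\ref{4.3}), the left hand side is at most
$C\int_{K^2}e^{-cI(v)}dv$.

The function $\Theta$ drops by $\al e_b$ at $bn$ and by $\be e_b$ at $bn'$. If it
is constant on two subintervals of $(n/4,\infty)$ of length $\Del'$, with values
differing by $\vt$, then $I(v)\geq\Del'\|\vt\|^2/4$. Since $\Del\leq Cn$, the
jumps are at distance at least $c\Del$ from each other and from $n/4$. So
(\ref{4.1}) gives
\begin{equation}\label{6.1}
I(v)\geq c\Del|v|^2 .
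\end{equation}
This proves the lemma when $\Del\geq\ve n/2$.

Otherwise $|n'-sn|<\ve n/2$ for some $s\in\cS$, and $s>1$. Each jump then lies
within $\ell\ve n/2$ of a point $un$ with $u\in\{1,...,\ell\}\cup\{s,...,\ell s\}$,
and these points are at least $n/\ell$ apart. The total drop near $un$ is
$\al e_u+\be e_{u/s}$, where $e_u$ and $D_u$ are understood to be zero for
$u\notin\{1,...,\ell\}$. Lemma \ref{lem4.1} applied to these linear maps of $v$
gives
\begin{equation}\label{6.2}
I(v)\geq cn\dist(v,\Gam)^2,\qquad
\Gam_0=\{v:\al\cdot D_u+\be\cdot D_{u/s}=0\mbox{ a.s. for all }u\}.
\end{equation}
We claim that $\dim\Gam_0\leq1$. Let $(\al,\be)\in\Gam_0$ and let $b$ be the
largest index for which $D_b$ is not a.s. zero. Taking $u=sb>b$ we get
$\be\cdot D_b=0$ a.s., so $\be$ lies on a fixed line. If $\be=0$ then $\al=0$ by
(\ref{4.1}), and the claim follows. Thus any bounded part of $\Gam$ is covered by
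finitely many parallel lines in $\bbR^4$. Using (\ref{6.2}) in the three
transversal directions and (\ref{6.1}) along the lines we obtain the lemma.
\end{proof}

Let $N_k=\sum_{n\in C_k}\chi_n$. Then
\begin{equation}\label{6.3}
E(N_kN_{k'}|\cG_{k-M})\leq C\qquad\mbox{for }0<k'-k<M.
\end{equation}
Indeed, the pairs with $n'\geq\la n$ contribute $O(1)$ by Lemma \ref{lem6.1}. To
the other pairs we apply Lemma \ref{lem5.2} and note that at most $h$ pairs
$n<\la^{k+1}\leq n'$ have $n'-n=h$.

We prove Theorem \ref{thm2.5} in a conditional form, which is needed in the next
section.

\begin{proposition}\label{prop6.2}
Let $0<u_0<u_1<u_2$, let $f$ be a real step function supported in $[u_1,u_2]$,
and let $g$ be as in Theorem \ref{thm2.5}. If $B_N\in\cF_{[0,N^{u_0}]}$ and
$P(B_N)=N^{-o(1)}$, then under $P(\cdot|B_N)$ the variables
\[
G_N=\frac1{\ln N}\sum_nf\Big(\frac{\ln n}{\ln N}\Big)g(S_n)
\]
converge in distribution to $\phi_*(0)\int g\cdot\sum_jf(v_j)v_j\cE_j$.
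\end{proposition}
\begin{proof}
We use the method of moments, as in \cite{DK}. In this proof all expectations are
conditional on $B_N$, and all times lie in cells which meet
$[N^{u_1},N^{u_2}]$. Choose $R$ so that $|g(S_n)|\leq C\chi_n$. For a tuple
$n_1\leq\cdots\leq n_p$ put $n_0=0$ and $h_j=n_j-n_{j-1}$. We call the tuple
regular if any two of its points lie either in the same cell or in cells whose
indices differ by at least $M$. For such a tuple and large $N$, Lemma
\ref{lem5.2} applied cell by cell, starting from the last one, gives
\begin{equation}\label{6.4}
E\chi_{n_1}\cdots\chi_{n_p}\leq C\prod_{j=1}^p(1+h_j)^{-1}.
\end{equation}

Let $H=\sum_kN_k$. Split this sum according to the residue of $k$ modulo $M$. All
tuples taken from one class are regular, so (\ref{6.4}) and Minkowski's
inequality give $EH^p\leq C\ln^pN$ for every $p$. Next, let
$Z=\sum_{0<k'-k<M}N_kN_{k'}$. Then $Z\leq H^2$, and $EZ\leq C\ln N$ by
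(\ref{6.3}). Hence the sum of $E\chi_{n_1}\cdots\chi_{n_p}$ over the tuples which
are not regular is at most
\[
C\,EZH^{p-2}\leq C(EZ)^{1/2}(EH^{2p-2})^{1/2}\leq C(\ln N)^{p-1/2}.
\]

Fix $\del>0$ and call a tuple separated if $h_j\geq N^\del$ for all $j$ and
$|\ln(h_j/h_k)|\geq\del\ln N$ for $j\ne k$. By (\ref{6.4}) and the last estimate,
the tuples which are not separated contribute $O(\del)+o(1)$ to $EG_N^p$.

For a separated tuple call $j$ a record if $h_j>h_k$ for all $k<j$. The interval
$J_j=(n_{j-1},n_j]$ is long if $j$ is a record and short otherwise. With
$A=[0,N^{u_0}]$ we have $w(J_1,A)\leq\ell N^{u_0}$ and $w(J_j,A)=0$ for $j\geq2$.
So Theorem \ref{thm2.3} applies to the function $\prod_jg(x_1+\cdots+x_j)$ along
any sequence of separated tuples with a fixed set of records. Therefore, uniformly
over separated tuples,
\[
E\prod_{j=1}^pg(S_{n_j})=\frac{\ka^{\#\{\text{records}\}}
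\big(\phi_*(0)\int g\big)^p+o(1)}{h_1\cdots h_p}.
\]
Put $t_j=\ln h_j/\ln N$ and note that $\ln n_j/\ln N=\max_{k\leq j}t_k+o(1)$.
Summing over the tuples and letting $N\to\infty$ and then $\del\to0$ we obtain
$EG_N^p\to p!\,(\phi_*(0)\int g)^pI_p$, where
\[
I_p=\int_{(0,\infty)^p}\ka^{\#\{\text{records of }t\}}
\prod_{j=1}^pf\big(\max_{k\leq j}t_k\big)dt .
\]

Decompose the sequence $t$ at its records. The record values increase, and a
record with the value $v$ is followed by an arbitrary number of entries ranging
freely over $(0,v)$. Hence for small $|z|$,
\[
1+\sum_{p\geq1}z^pI_p=\exp\int\frac{\ka zf(v)}{1-zvf(v)}\,dv
=\exp\int\Big(\frac1{1-zvf(v)}-1\Big)\frac{\ka\,dv}v .
\]
The right hand side is the moment generating function of $\sum_jf(v_j)v_j\cE_j$.
It is finite near zero, so convergence of the moments implies convergence in
distribution.
\end{proof}

By (\ref{4.3}) we have $E\sum_{n\leq N^u}|g(S_n)|\leq C(1+u\ln N)$, and
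$E\Lambda(u)=\ka u$. So in the absence of conditioning we may let $u_1\to0$ in
Proposition \ref{prop6.2}. Theorem \ref{thm2.5} now follows by the
Cram\'er--Wold device. \qed

\section{Probability of no return}\label{sec7}

Here $\bbG=\bbZ^2$. Proposition \ref{prop6.2} bounds the probability of no return
from above. For the lower bound we need a sharp estimate of hitting
probabilities, which we obtain from the last exit decomposition of \cite{DE}.
Set
\[
H(m,h)=\{S_{m+k}\ne S_m\mbox{ for }1\leq k\leq h\},\quad
u(h)=P\{U_k\ne0\mbox{ for }1\leq k\leq h\}.
\]
The event $H(m,h)$ belongs to $\cF_{A(m,h)}$, where
$A(m,h)=\bigcup_a[am,a(m+h)]$. By Lemma \ref{lem3.1} its probability is
$(1+o(1))u(h)$ when $h/m\to0$.

\begin{lemma}\label{lem7.1}
$\limsup_{h\to\infty}u(h)\ln h\leq1/\phi_*(0)$.
\end{lemma}
\begin{proof}
We may consider only those $h$ for which $u(h)\geq\ln^{-2}h$. Let $n=h^2$. The
events $\{S_{n+k}=S_n\}\cap H(n+k,h)$, $1\leq k\leq h$, are disjoint. Fix
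$\del>0$. For $k\geq h^\del$ Theorem \ref{thm2.3} applies to the short interval
$J=(n,n+k]$ and to $B=H(n+k,h)$, since $w(J,A(n+k,h))=0$ as in the proof of Lemma
\ref{lem5.2}. Hence
\[
1\geq(1+o(1))\,u(h)\sum_{h^\del\leq k\leq h}\frac{\phi_*(0)}k
=(1-\del+o(1))\,\phi_*(0)\,u(h)\ln h .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem7.2}
Let $Z_k=\{S_m=0\mbox{ for some }m\in C_k\}$.

(i) There is $C_0\geq1$ such that $P(Z_k|\cG_{k-M})\leq C_0/k$ for all $k\geq1$.

(ii) For each fixed $C_1$ we have $P(Z_k|B)\leq(\ka+o(1))/k$ as $k\to\infty$,
uniformly over $B\in\cG_{k-[\sqrt k]}$ with $P(B)\geq k^{-C_1}$.
\end{lemma}
\begin{proof}
Fix $0<\del<1$, let $k$ be large and put $h=[\la^{(1-\del)k}]$. On $Z_k$ the last
zero $m$ in $C_k$ either is one of the last $h$ points of the cell or is such that
$H(m,h)$ occurs. For $B\in\cG_{k-M}$ we have $P(H(m,h)|B)=(1+o(1))u(h)$ by Lemma
\ref{lem3.1}. Using Lemma \ref{lem5.2} for the last $h$ points we obtain
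\begin{equation}\label{7.1}
P(Z_k|B)\leq C\la^{-\del k}+(1+o(1))\,u(h)\sum_{m\in C_k}
P\big(S_m=0\,\big|\,B\cap H(m,h)\big).
\end{equation}
By (\ref{4.3}) with $A=[0,\ve\la^k]\cup A(m,h)$, as in the proof of Lemma
\ref{lem5.2}, the sum in (\ref{7.1}) is bounded. Together with Lemma \ref{lem7.1}
this gives (i). It also gives (ii) when $u(h)<k^{-2}$.

If $u(h)\geq k^{-2}$ and $B$ is as in (ii), then the event $B\cap H(m,h)$ has
probability at least $ck^{-C_1-2}$ and is determined by the chain on $\ell+1$
intervals of total length $O(\la^{k-\sqrt k})$. So Theorem \ref{thm2.3} applies
to the long interval $(0,m]$, and the sum in (\ref{7.1}) tends to
$\phi(0)\ln\la$. By Lemma \ref{lem7.1},
$P(Z_k|B)\leq(\ka+o(1))/((1-\del)k)$. Since $\del$ is arbitrary, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.6}]
Take $n_*$ so large that every $n\geq n_*$ lies in a cell $C_{k_*}$ with
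$k_*\geq4C_0M$. For such $n$ put
\[
B_k=\{S_m\ne0\mbox{ for }n\leq m<\la^{k+1}\}\in\cG_k,\qquad Q_k=P(B_k).
\]
Then $Q_k=1$ for $k<k_*$, and for all $j\geq1$,
\begin{equation}\label{7.2}
Q_{k-1}-Q_k\leq P(Z_k\cap B_{k-j}).
\end{equation}
We claim that $Q_k\geq(1-2C_0/k)Q_{k-1}$ for $k\geq k_*$. This follows by the
induction familiar from the Lov\'asz local lemma. The claim for smaller indices
gives $Q_{k-M}\leq2Q_{k-1}$, and then (\ref{7.2}) with $j=M$ and Lemma
\ref{lem7.2}(i) give the claim for $k$.

It follows that $Q_k\geq k^{-4C_0}$ for $k\geq1$ and that
$Q_{k-[\sqrt k]}/Q_{k-1}\to1$ as $k\to\infty$, uniformly in $n\geq n_*$. Now
(\ref{7.2}) with $j=[\sqrt k]$ and Lemma \ref{lem7.2}(ii) yield
\[
Q_k/Q_{k-1}\geq1-(\ka+o(1))/k,
\]
again uniformly in $n$. Multiplying these inequalities over the cells which meet
$[N,N^v]$ we obtain $Q(n,N^v)/Q(n,N)\geq v^{-\ka}-o(1)$.

For the opposite bound let $n=n(N)\in[n_*,N]$ be arbitrary and take
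$1<u_0<u_1<v$. For large $N$ the event $\{S_m\ne0\mbox{ for }n\leq m\leq N\}$
belongs to $\cF_{[0,N^{u_0}]}$, and we have seen that its probability is at least
$(\ln N)^{-C}$. Apply Proposition \ref{prop6.2} to this event with
$f=\bbI_{[u_1,v]}$ and $g=\bbI_{\{0\}}$. The limit variable vanishes exactly when
no point $v_j$ lies in $[u_1,v]$, which has probability $(u_1/v)^\ka$. Since
$\{0\}$ is closed,
\[
\limsup_{N\to\infty}Q(n,N^v)/Q(n,N)\leq(u_1/v)^\ka .
\]
Letting $u_1\downarrow1$ we obtain (\ref{2.2}). For a fixed $n$ this says that
$Q(n,e^x)$ varies regularly in $x$ with the index $-\ka$. Taking $n=N$ and using
$Q(N,N)\to1$ we obtain the last assertion of the theorem.
\end{proof}

\begin{thebibliography}{SXY}

\bibitem[AN]{AN} J. Aaronson and H. Nakada, \emph{Multiple recurrence of Markov
shifts and other infinite measure preserving transformations}, Israel J. Math.
117 (2000), 285--310.

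\bibitem[Br]{Br} L. Breiman, \emph{Probability}, SIAM, Philadelphia, 1992.

\bibitem[DK]{DK} D.A. Darling and M. Kac, \emph{On occupation times for Markoff
processes}, Trans. Amer. Math. Soc. 84 (1957), 444--458.

\bibitem[DKo]{DKo} M. Denker and S. Koch, \emph{Almost sure local limit
theorems}, Statist. Neerlandica 56 (2002), 143--151.

\bibitem[DT]{DT} R.L. Dobrushin and B. Tirozzi, \emph{The central limit theorem
and the problem of equivalence of ensembles}, Comm. Math. Phys. 54 (1977),
173--192.

\bibitem[DS]{DS} D. Dolgopyat and O. Sarig, \emph{Local Limit Theorems for
Inhomogeneous Markov Chains}, Lecture Notes in Math. 2331, Springer, 2023.

\bibitem[DE]{DE} A. Dvoretzky and P. Erd\H os, \emph{Some problems on random walk
in space}, Proc. Second Berkeley Symp. Math. Statist. Probab. (1951), 353--367.

\bibitem[ET]{ET} P. Erd\H os and S.J. Taylor, \emph{Some problems concerning the
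structure of random walk paths}, Acta Math. Acad. Sci. Hungar. 11 (1960),
137--162.

\bibitem[Fu]{Fu} H. Furstenberg, \emph{Nonconventional ergodic averages}, Proc.
Sympos. Pure Math. 50 (1990), 43--56.

\bibitem[GS]{GS} R. Giuliano-Antonini and Z. Szewczak, \emph{An almost sure local
limit theorem for Markov chains}, Statist. Probab. Lett. 83 (2013), 573--579.

\bibitem[Ha]{Ha} Y. Hafouta, \emph{A local limit theorem for number of multiple
recurrences generated by some mixing processes with applications to Young
towers}, arXiv:2003.08528.

\bibitem[HK1]{HK1} Y. Hafouta and Yu. Kifer, \emph{A nonconventional local limit
theorem}, J. Theoret. Probab. 29 (2016), 1524--1553; arXiv:1407.0143.

\bibitem[HK2]{HK2} Y. Hafouta and Yu. Kifer, \emph{Nonconventional Limit Theorems
and Random Dynamics}, World Scientific, Singapore, 2018.

\bibitem[IL]{IL} I.A. Ibragimov and Yu.V. Linnik, \emph{Independent and
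Stationary Sequences of Random Variables}, Wolters--Noordhoff, Groningen, 1971.

\bibitem[KR]{KR} G. Kallianpur and H. Robbins, \emph{Ergodic property of the
Brownian motion process}, Proc. Nat. Acad. Sci. USA 39 (1953), 525--533.

\bibitem[KV]{KV} Yu. Kifer and S.R.S. Varadhan, \emph{Nonconventional limit
theorems in discrete and continuous time via martingales}, Ann. Probab. 42
(2014), 649--688.

\bibitem[LG]{LG} J.-F. Le Gall, \emph{Propri\'et\'es d'intersection des marches
al\'eatoires II. \'Etude des cas critiques}, Comm. Math. Phys. 104 (1986),
509--528.

\bibitem[SXY]{SXY} J. Song, F. Xu and Q. Yu, \emph{Limit theorems for functionals
of two independent Gaussian processes}, Stochastic Process. Appl. 129 (2019),
4791--4836.

\end{thebibliography}
\end{document}
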